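\documentclass[a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\clOm}{\overline{\Omega}{}}
\newcommand{\bdy}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\xh}{\hat{x}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\bCp}{\overline{C}_p}
\newcommand{\Np}{N^{1,p}}

\begin{document}

\title{A short proof of boundary regularity and the Kellogg property for
$p$-harmonic functions with respect to the Mazurkiewicz boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract.}
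A.~Bj\"orn proved that the Mazurkiewicz boundary has exactly one irregular
point above each irregular point of the metric boundary, and none above the
regular points. We give a simpler proof, by showing that a single
$p$-harmonic function, the ordinary Perron solution of $d(\,\cdot\,,x_0)$,
decides the regularity of all the points above $x_0$. The irregular point is
the one whose neighbourhoods have measure density one at $x_0$. The proof
does not use resolutivity of the Mazurkiewicz boundary, and applies to every
compactification in which $x_0$ splits nicely.}

\bigskip
\noindent{\small \emph{Key words and phrases}: boundary regularity,
compactification, Kellogg property, Mazurkiewicz boundary, metric space,
Perron solution, $p$-harmonic function, weak Harnack inequality.}

\section{Introduction}

This paper gives a short proof of the description, due to
Bj\"orn~\cite{AB}, of the irregular points for $p$-harmonic functions on the
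Mazurkiewicz boundary, and of the resulting Kellogg property.

The setting is that of \cite{AB}. Thus $1<p<\infty$, and $X$ is a complete
metric space whose measure $\mu$ is doubling and supports a $p$-Poincar\'e
inequality. Let $\Om\subset X$ be a bounded domain with $C_p(X\setm\Om)>0$.
The \emph{Mazurkiewicz distance} $d_M(x,y)$ is the infimum of the diameters of
the connected subsets of $\Om$ which contain $x$ and $y$. Completing
$(\Om,d_M)$ gives a space $\clOm^M=\Om\cup\bdy^M\Om$, and since $d\le d_M$,
the identity extends to a continuous map $\Phi:\clOm^M\to\clOm$. We write
$\Om^M$ for $\Om$ with the boundary $\bdy^M\Om$.

The domain $\Om$ is \emph{finitely connected at the boundary} if each point of
$\bdy\Om$ has arbitrarily small neighbourhoods whose intersections with $\Om$
have finitely many components. By
Bj\"orn--Bj\"orn--Shanmugalingam~\cite[Theorem~1.1]{BBSmbdy}, this is
equivalent to the compactness of $\clOm^M$. The following are Theorems~1.1
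and~1.2 in \cite{AB}.

\begin{thm}\label{thm-main}
Let $\Om$ be finitely connected at the boundary. For $x_0\in\bdy\Om$, the
following statements are equivalent\/\textup{:}
\begin{enumerate}
\item[\textup{(a)}] $x_0$ is irregular for $\Om$\textup{;}
\item[\textup{(b)}] some point of $\Phi^{-1}(x_0)$ is irregular for
  $\Om^M$\textup{;}
\item[\textup{(c)}] exactly one point of $\Phi^{-1}(x_0)$ is irregular for
  $\Om^M$.
\end{enumerate}
\end{thm}

\begin{thm}[The Kellogg property]\label{thm-Kellogg}
If $\Om$ is finitely connected at the boundary, then the irregular points for
$\Om^M$ form a set of $\bCp(\,\cdot\,;\Om^M)$-capacity zero.
\end{thm}

We obtain both from the following criterion.

\begin{thm}\label{thm-test}
Let $\Om$ be finitely connected at the boundary, let $x_0\in\bdy\Om$, and let
$h$ be the Perron solution of $d(\,\cdot\,,x_0)$ with respect to the metric
boundary $\bdy\Om$. Then $\xh\in\Phi^{-1}(x_0)$ is regular for $\Om^M$ if and
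only if $h(y)\to0$ as $d_M(y,\xh)\to0$.

Moreover, if $\xh$ is irregular and $U$ is any neighbourhood of $\xh$, then
$U\cap\Om$ has measure density one at $x_0$.
\end{thm}

Since the same function $h$ serves the whole fibre, the equivalence of (a) and
(b) is a matter of compactness. Uniqueness holds because two disjoint sets
cannot both have density one at $x_0$.

The proof of Theorem~\ref{thm-main} in \cite{AB} passes to auxiliary Dirichlet
problems with discontinuous data, and then relies on three theorems: the
resolutivity of $\bdy^M\Om$ \cite[Theorem~8.2]{BBSdir}, the inheritance of
regularity by subsets \cite[Corollary~4.4]{BB}, which comes from the barrier
characterization, and the fact that no point is irregular for two disjoint
open sets \cite[Lemma~7.4]{ABcluster}. We use none of these, and no result
from \cite{AB}. Instead we apply the weak Harnack inequality twice, once away
from $x_0$ (Lemma~\ref{lem-pos}) and once at $x_0$ (Lemma~\ref{lem-density}).
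The standard facts that we need are listed in Section~\ref{sect-Perron}.

The argument is no longer for general compactifications, so we present it in
that form. It then yields both Theorem~6.2 (nicely splitting points) and
Theorem~8.2 (finite fibres) in \cite{AB}, which have separate proofs there.
It also shows that ``resolutive-regular'' may be replaced by ``regular'' in
the former, which was left open in \cite[Section~6]{AB}.

Several ingredients are old. That the distance function tests regularity for
the metric boundary is well known, see e.g.\
Bj\"orn--Hansevi~\cite[Theorem~5.1]{BH}, and \cite[Proposition~8.4]{AB} gives
a corresponding test by data vanishing at just one point of a
compactification. The point here is that our data vanish on the entire fibre.
Extending a truncated supersolution by a constant, in order to use the weak
Harnack inequality at the boundary, is classical, as is the oscillation
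argument in Lemma~\ref{lem-density}, see
Gilbarg--Trudinger~\cite[Section~8.10]{GT}. Pasting with a constant is used to
localize in \cite[Proposition~8.5]{AB}, our compactness step corresponds to
\cite[Proposition~5.4]{AB}, and the neighbourhoods in Lemma~\ref{lem-nice} are
essentially those in the correction to \cite{AB}. A different route to the
(resolutive) Kellogg property, for prime end boundaries, was taken by
Adamowicz--Shanmugalingam~\cite{AS}, who adapted the argument of
Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS}.

\section{Notation and preliminaries}

\emph{From now on, $p$ and $X=(X,d,\mu)$ are as in the introduction, and
$\Om$ is a nonempty bounded open set, not necessarily connected, with
$C_p(X\setm\Om)>0$.}

\medskip

We refer to Bj\"orn--Bj\"orn~\cite{BBbook} for the notions and facts in this
section. The space $X$ is proper and locally connected. We denote the
Newtonian space by $\Np$ and the minimal $p$-weak upper gradient of $u$ by
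$g_u$. The capacity $C_p(E)$ is the infimum of $\|u\|^p_{\Np(X)}$ over all $u$
with $u\ge1$ on $E$. It is subadditive, and it is an outer capacity
\cite[Theorem~5.31]{BBbook}. Moreover,
\begin{equation}\label{eq-bdy}
  C_p(\bdy W)>0\quad\text{for every nonempty open }W\subset\Om.
\end{equation}
Indeed, otherwise $p$-almost every curve avoids $\bdy W$, so that
$g_{\chi_W}=0$. The Poincar\'e inequality then gives $\chi_W=1$ a.e., and hence
q.e., contradicting $C_p(X\setm\Om)>0$.

Neighbourhoods are open, and $\sigma B(x,r)=B(x,\sigma r)$. A measurable set
$G$ has \emph{density one} at $x$ if $\mu(B(x,r)\setm G)/\mu(B(x,r))\to0$ as
$r\to0$.

\section{Compactifications and the capacity $\bCp$}

\emph{In the rest of the paper, $\clOm^1=\Om\cup\bdy^1\Om$ is a Hausdorff
compactification of $\Om$ for which the identity on $\Om$ extends to a
continuous map $\Phi:\clOm^1\to\clOm$.}

\medskip

Then $\Om$ is open in $\clOm^1$ and $\Phi(\bdy^1\Om)=\bdy\Om$. The choice
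$\clOm^1=\clOm$ is allowed. We write $\Om^1$ for $\Om$ with the boundary
$\bdy^1\Om$. Points of $\bdy^1\Om$ carry hats, and $y\to\xh$ means that
$y\in\Om$ tends to $\xh$ in $\clOm^1$. Without a superscript, $\bdy$ always
denotes the boundary in $X$.

\begin{deff}
Let $\xh\in\bdy^1\Om$ and $x_0=\Phi(\xh)$. A neighbourhood $U$ of $\xh$ is
\emph{nice} if $G=U\cap\Om$ satisfies
\begin{equation}\label{eq-nice}
  B(x_0,\delta)\cap\bdy G\subset\bdy\Om\quad\text{for some }\delta>0.
\end{equation}
The point $\xh$ is \emph{nice} if it has arbitrarily small nice
neighbourhoods.
\end{deff}

Note that $x_0\in\bdy G$, and that if $y\to\xh$, then $y\to x_0$ and
eventually $y\in G$. When $\clOm^1=\clOm$, every boundary point is nice.

In \cite[Definition~6.1]{AB}, $x_0$ is said to \emph{split nicely} if each
point of $\Phi^{-1}(x_0)$ has arbitrarily small neighbourhoods $U$ whose
boundary in $\clOm^1$ misses $\Phi^{-1}(x_0)$. Such a $U$ is nice, because
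$\Phi$ maps its boundary onto a compact set which contains $\Om\cap\bdy G$ but
not $x_0$.

\begin{lem}\label{lem-nice}
If $\Om$ is a domain which is finitely connected at the boundary, then every
$\xh\in\bdy^M\Om$ is nice.
\end{lem}

\begin{proof}
Let $x_0=\Phi(\xh)$ and $\delta>0$, and let $D\subset\clOm^M$ be the open
$d_M$-ball with centre $\xh$ and radius $\delta/3$. Any two points of
$D\cap\Om\subset B(x_0,\delta/3)$ lie in a connected subset of $\Om$ of
diameter less than $2\delta/3$. Hence $D\cap\Om$ is contained in one component
$G$ of $\Om\cap B(x_0,\delta)$. Being a component, $G$ is open and satisfies
\eqref{eq-nice}, and $d_M\le2\delta$ on $G\times G$. So $D\cup G$ is a nice
neighbourhood of $\xh$ lying within $d_M$-distance $3\delta$ of $\xh$.
\end{proof}

For $E\subset\bdy^1\Om$, the capacity $\bCp(E;\Om^1)$ from \cite{BBSdir} and
\cite{BBSj} is the infimum of $\|u\|^p_{\Np(\Om)}$ over all $u\in\Np(\Om)$
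such that $\liminf_{y\to\xh}u(y)\ge1$ for every $\xh\in E$. As $\Phi$ is
continuous and $C_p$ is an outer capacity,
\begin{equation}\label{eq-cap}
  \bCp(\Phi^{-1}(E);\Om^1)\le\bCp(E;\Om)\le C_p(E)
  \quad\text{for }E\subset\bdy\Om.
\end{equation}

\section{$p$-harmonic functions and Perron solutions}\label{sect-Perron}

Superharmonic and $p$-harmonic functions are defined as in \cite{BBbook}.
For $f\in C(\bdy^1\Om)$, the class $\UU_f(\Om^1)$ consists of the
superharmonic functions $u$ in $\Om$ which are bounded from below and satisfy
$\liminf_{y\to\xh}u(y)\ge f(\xh)$ for every $\xh\in\bdy^1\Om$. The
\emph{Perron solutions} are
\[
  \uP_{\Om^1}f=\inf_{u\in\UU_f(\Om^1)}u
  \quad\text{and}\quad
  \lP_{\Om^1}f=-\uP_{\Om^1}(-f).
\]
If they agree, then $f$ is \emph{resolutive} and we write $P_{\Om^1}f$.
Clearly, $\uP_{\Om^1}(af+b)=a\uP_{\Om^1}f+b$ for $a>0$ and $b\in\R$. For the
metric boundary we drop the superscript.

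A point $\xh\in\bdy^1\Om$ is \emph{regular} if $\uP_{\Om^1}f(y)\to f(\xh)$ as
$y\to\xh$, for all $f\in C(\bdy^1\Om)$. It is \emph{resolutive-regular} if
this holds for all resolutive $f\in C(\bdy^1\Om)$.

For a function $u$ defined on an open set $G$, and $t\in\R$, put
\[
  [u]_G^t=\begin{cases}
    \min\{u,t\}&\text{in }G,\\
    t&\text{in }X\setm G.
  \end{cases}
\]
We will use the following standard facts.
\begin{enumerate}
\item[(F1)] \emph{Pasting} \cite[Lemma~10.27]{BBbook}.
If $W$ is open, $u$ is superharmonic in $G$ and
$\liminf_{G\ni y\to x}u(y)\ge t$ for all $x\in W\cap\bdy G$, then $[u]_G^t$ is
superharmonic in $W$.

\item[(F2)] \emph{The weak Harnack inequality} (\cite{KiSh}, \cite{KiMa}; see
\cite[Theorem~3.3]{BBL}).
There are $q,C>0$ and $\sigma\ge1$ such that
\[
  \biggl(\frac1{\mu(B)}\int_B u^q\,d\mu\biggr)^{1/q}\le C\inf_B u
\]
whenever $B$ is a ball and $u\ge0$ is bounded and superharmonic in $\sigma B$.
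In particular, a nonnegative $p$-harmonic function in a domain is either
positive or identically zero.

\item[(F3)] \emph{Comparison} (\cite[Corollary~6.3]{BBSj}, applied in each
component). We have $\lP_{\Om^1}f\le\uP_{\Om^1}f$.

\item[(F4)] \emph{The Dirichlet problem for the metric boundary}
(\cite{BBS}, \cite{BBS2}; see \cite[Theorems~10.5, 10.10 and~10.22]{BBbook}).
If $G\subset\Om$ is nonempty and open, then every $f\in C(\bdy G)$ is
resolutive, $P_Gf$ is $p$-harmonic, and the set of irregular points in
$\bdy G$ has $C_p$-capacity zero.
\end{enumerate}

Together, (F1) and (F2) give a weak Harnack inequality up to the boundary.

\begin{lem}\label{lem-Harnack}
Let $f\in C(\bdy\Om)$, $v=P_\Om f$ and $t>0$. Let $G\subset\Om$ be open and
let $B$ be a ball meeting $G$. If $v\ge0$ in $\sigma B\cap G$ and
$\sigma B\cap\bdy G\subset\{x\in\bdy\Om:f(x)\ge t\}$, then
\[
  \biggl(\frac1{\mu(B)}\int_B([v]_G^t)^q\,d\mu\biggr)^{1/q}
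  \le C\inf_{B\cap G}v.
\]
\end{lem}

\begin{proof}
Let $u\in\UU_f(\Om)$. In $\sigma B$, the function $[u]_G^t$ is superharmonic,
by (F1), and $0\le[v]_G^t\le[u]_G^t\le t$. So by (F2), the left-hand side is at
most $C\inf_{B\cap G}u$. Now take the infimum over $u$.
\end{proof}

\section{Boundary regularity}

\emph{From now on, given $x_0\in\bdy\Om$, we let}
\[
  \rho=d(\,\cdot\,,x_0)\quad\text{\emph{and}}\quad h=P_\Om\rho.
\]
Note that $0\le h\le\diam\Om$.

\begin{prop}\label{prop-test}
For a nice point $\xh\in\Phi^{-1}(x_0)$, the following are
equivalent\/\textup{:}
\begin{enumerate}
\item[\textup{(i)}] $\xh$ is regular\/\textup{;}
\item[\textup{(ii)}] $\xh$ is resolutive-regular\/\textup{;}
\item[\textup{(iii)}] $h(y)\to0$ as $y\to\xh$.
\end{enumerate}
\end{prop}

The idea is that $h$ becomes a barrier at $\xh$ once it is replaced by a
constant outside a nice neighbourhood. For this we need a lower bound.

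\begin{lem}\label{lem-pos}
If $C_p(\{x_0\})=0$ and $\delta>0$, then there is $c>0$ such that $h\ge c$ in
$\Om\setm B(x_0,\delta)$.
\end{lem}

\begin{proof}
By \eqref{eq-bdy} and (F4), each component of $\Om$ has a boundary point other
than $x_0$ which is regular for $\Om$. There $h$ has a positive limit, and so
$h>0$ in $\Om$, by (F2). For $x\in\clOm\setm\{x_0\}$, apply
Lemma~\ref{lem-Harnack} with $f=\rho$, $G=\Om$, $t=\rho(x)/2$ and
$B=B(x,t/\sigma)$. It gives $\inf_{B\cap\Om}h>0$, and finitely many such balls
cover the compact set $\clOm\setm B(x_0,\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-test}]
(i) $\Rightarrow$ (ii) This holds by definition.

(ii) $\Rightarrow$ (iii) As $\Phi$ is continuous,
$\UU_{\pm\rho}(\Om)\subset\UU_{\pm\rho\circ\Phi}(\Om^1)$. Together with (F3)
this gives
\[
  h\le\lP_{\Om^1}(\rho\circ\Phi)\le\uP_{\Om^1}(\rho\circ\Phi)\le h.
\]
Thus $\rho\circ\Phi$ is resolutive with solution $h$, and it vanishes at $\xh$.

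(iii) $\Rightarrow$ (i) It is enough to show that
\begin{equation}\label{eq-goal}
  \limsup_{y\to\xh}\uP_{\Om^1}f(y)\le0
  \quad\text{whenever }f\in C(\bdy^1\Om),\ f\le1\text{ and }f(\xh)<0.
\end{equation}
Indeed, adding constants and scaling then gives
$\limsup_{y\to\xh}\uP_{\Om^1}f(y)\le f(\xh)$ for every continuous $f$.
Applying this to $-f$ and using (F3) gives the matching lower limit.

Take a nice neighbourhood $U$ of $\xh$ whose closure misses the compact set
$\{f\ge0\}$, and let $G$ and $\delta$ be as in \eqref{eq-nice}. Suppose that
$u\ge0$ is superharmonic in $G$, with lower limit at least $1$ at each point
of $\Om\cap\bdy G$. Then $[u]_G^1$ is superharmonic in $\Om$, by (F1). It is
nonnegative and equals $1$ near $\{f\ge0\}$, so it belongs to $\UU_f(\Om^1)$.
Hence
\begin{equation}\label{eq-u}
  \uP_{\Om^1}f\le u\quad\text{in }G.
\end{equation}
In particular, this applies to every $u\in\UU_{\rho/\delta}(G)$, and so
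\begin{equation}\label{eq-PG}
  \uP_{\Om^1}f\le\delta^{-1}P_G\rho\quad\text{in }G.
\end{equation}
If $C_p(\{x_0\})=0$, then Lemma~\ref{lem-pos} allows us to take $u=h/c$ in
\eqref{eq-u}, and \eqref{eq-goal} follows from (iii). Otherwise $x_0$ is
regular for $G$, by (F4), and \eqref{eq-goal} follows from \eqref{eq-PG}.
\end{proof}

\section{The proof of Theorem~\ref{thm-main}}

The general form of Theorem~\ref{thm-main} is as follows.

\begin{thm}\label{thm-gen}
Let $x_0\in\bdy\Om$ be such that all points of $\Phi^{-1}(x_0)$ are nice, as
is the case if $x_0$ splits nicely. If $x_0$ is regular for $\Om$, then all
points of $\Phi^{-1}(x_0)$ are regular for $\Om^1$. Otherwise exactly one of
them is irregular. The same holds with resolutive-regularity in place of
regularity.
\end{thm}

Uniqueness will come from our second application of Lemma~\ref{lem-Harnack}.

\begin{lem}\label{lem-density}
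If $\xh\in\Phi^{-1}(x_0)$ is nice and irregular, and $U$ is a neighbourhood of
$\xh$, then $G=U\cap\Om$ has density one at $x_0$.
\end{lem}

\begin{proof}
After shrinking $U$, we may assume that \eqref{eq-nice} holds. Put
\[
  M(r)=\sup_{B(x_0,r)\cap G}h\quad\text{and}\quad L=\lim_{r\to0}M(r).
\]
Then $L>0$, by Proposition~\ref{prop-test}. Let $B=B(x_0,r)$, where
$\sigma r\le\min\{\delta,L/2\}$. Lemma~\ref{lem-Harnack} applies with
$f=M(\sigma r)-\rho$, $v=M(\sigma r)-h$ and $t=L/2$. Since $[v]_G^t=t$ outside
$G$, it yields
\[
  \frac L2\biggl(\frac{\mu(B\setm G)}{\mu(B)}\biggr)^{1/q}
  \le C(M(\sigma r)-M(r))\to0,\quad\text{as }r\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
If $h$ tends to $0$ at $x_0$, then it tends to $0$ at every point of
$\Phi^{-1}(x_0)$. Conversely, assume the latter and let $\eps>0$. The closure
$K$ of $\{h\ge\eps\}$ in $\clOm^1$ misses $\Phi^{-1}(x_0)$. So the compact set
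$\Phi(K)$ misses $x_0$, and $h<\eps$ near $x_0$. By
Proposition~\ref{prop-test}, applied to $\clOm$ and to $\clOm^1$, it follows
that $x_0$ is regular if and only if all points of $\Phi^{-1}(x_0)$ are.

Two distinct irregular points of $\Phi^{-1}(x_0)$ would have disjoint
neighbourhoods. Lemma~\ref{lem-density} would then give two disjoint open sets
with density one at $x_0$, which is impossible. The last statement follows
from Proposition~\ref{prop-test}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-test}]
All points of $\bdy^M\Om$ are nice, by Lemma~\ref{lem-nice}. Hence
Theorem~\ref{thm-main} is a special case of Theorem~\ref{thm-gen}, and
Theorem~\ref{thm-test} of Proposition~\ref{prop-test} and
Lemma~\ref{lem-density}.
\end{proof}

\section{The Kellogg property}

In view of \eqref{eq-cap}, the next result contains Theorems~7.1 and~8.3 in
\cite{AB}.

\begin{thm}\label{thm-Kellogg-gen}
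If $\bCp(\,\cdot\,;\Om^1)$-q.e.\ point of $\bdy^1\Om$ is nice, then
$\bCp(\,\cdot\,;\Om^1)$-q.e.\ point of $\bdy^1\Om$ is regular.
\end{thm}

\begin{proof}
Let $I\subset\bdy\Om$ be the set of irregular points for $\Om$. By
Proposition~\ref{prop-test}, every nice irregular point lies in
$\Phi^{-1}(I)$, and $\bCp(\Phi^{-1}(I);\Om^1)\le C_p(I)=0$, by \eqref{eq-cap}
and (F4). Finally, the union of two sets of capacity zero has capacity zero,
as one sees by adding the absolute values of admissible functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Kellogg}]
Combine Lemma~\ref{lem-nice} with Theorem~\ref{thm-Kellogg-gen}.
\end{proof}

\section{Regularity as a local property}

The same estimates give Theorems~1.4 and~9.1 in \cite{AB}, the latter without
its resolutivity assumption. For open $W\subset\Om$, let $W^1$ denote $W$
compactified by its closure in $\clOm^1$.

\begin{thm}
Let $\xh\in\bdy^1\Om$ be a nice point in the closure of an open set
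$W\subset\Om$. If $\xh$ is regular for $\Om^1$, then it is regular for $W^1$.
The converse holds if $W=V\cap\Om$ for a neighbourhood $V$ of $\xh$.
\end{thm}

\begin{proof}
Let $x_0=\Phi(\xh)$. Since $W\cap\bdy(G\cap W)\subset\Om\cap\bdy G$, the point
$\xh$ is nice also for $W^1$. So it is regular for $W^1$ if and only if
$P_W\rho$ tends to $0$ at $\xh$, by Proposition~\ref{prop-test}. If
$C_p(\{x_0\})>0$, then this holds by (F4). Otherwise Lemma~\ref{lem-pos}
provides, for each $\eps>0$, a number $A>0$ such that $\rho\le\eps+Ah$ in
$\Om$. Then $P_W\rho\le\eps+Ah$ in $W$, and the first part follows.

For the converse, choose $U\subset V$ in the proof of
Proposition~\ref{prop-test}. The first part, applied to $G\subset W$, shows
that $P_G\rho$ tends to $0$ at $\xh$. Hence \eqref{eq-PG} gives
\eqref{eq-goal}, and $\xh$ is regular for $\Om^1$.
\end{proof}

\end{document}
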